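\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\CPF}{\mathrm{CPF}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\defn}{\textbf}
\def\multichoose#1#2{\left<\genfrac{}{}{0pt}{}{#1}{#2}\right>}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Multidegrees of $\Mbar_{0,n}$, Kappa Classes,\\ and Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

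\begin{document}
\maketitle

\begin{abstract}
Cavalieri, Gillespie and Monin proved that the multidegrees of $\Mbar_{0,n}$ in $\bP^1\times\cdots\times\bP^{n-3}$ count column-restricted parking functions, and that they add up to $(2n-7)!!$. We give a short proof of both theorems. Forgetting the last marked point yields a recursion for the multidegrees, and summing it gives the double factorial in a few lines. A double count shows that the parking functions obey the same recursion.
\end{abstract}

\section{Introduction}

The moduli spaces $\Mbar_{0,n}$ of stable rational curves with $n$ marked points form a tower, in which each space is the universal curve over the one below. Intersection numbers on them can often be computed by descending the tower one step at a time, and the answers then have a combinatorial meaning.

This paper concerns the intersection numbers attached to the Keel--Tevelev embedding
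$$\phi_n:\Mbar_{0,n}\to \bP^1\times\bP^2\times\cdots\times\bP^{n-3}$$
of \cite{KT}. We give a simpler proof of the two main theorems of Cavalieri, Gillespie and Monin \cite{CGM}. We state them first and discuss them afterwards; the notation is defined in Sections \ref{sec:bg} and \ref{sec:emb}.

\begin{thm}[\cite{CGM}]\label{thm:1}
Let $n\ge3$, and let $\bk=(k_1,\ldots,k_{n-3})$ be a weak composition of $n-3$. Then
$$
\deg_\bk(\phi_n(\Mbar_{0,n}))
\stackrel{\text{Prop.\,\ref{prop:deg}}}{=}
\int_{\Mbar_{0,n}}\prod_{i=1}^{n-3}\omega_{i+3}^{k_i}
\stackrel{\text{Thm.\,\ref{thm:cpf}}}{=}
|\CPF(n-3,\rev(\bk))|
\stackrel{\text{Prop.\,\ref{prop:asym}}}{=}
\multichoose{n-3}{\rev(\bk)}.
$$
\end{thm}

\begin{thm}[\cite{CGM}]\label{thm:2}
For $n\ge4$, the affine cone $C\subseteq\bA^2\times\cdots\times\bA^{n-2}$ over $\phi_n(\Mbar_{0,n})$ satisfies
$$\deg(\bP(C))=\sum_\bk\deg_\bk(\phi_n(\Mbar_{0,n}))=(2n-7)!!=1\cdot3\cdot5\cdots(2n-7).$$
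\end{thm}

Both theorems will come from one recursion. For a weak composition $\bk=(k_1,\ldots,k_m)$ of $m$, put
$$W(\bk)=\int_{\Mbar_{0,m+3}}\omega_{m+3}^{k_1}\,\omega_{m+2}^{k_2}\cdots\omega_4^{k_m}.$$
The value on the empty composition is $1$. We show that if $(k_0,\bk)=(k_0,k_1,\ldots,k_m)$ has sum $m+1$, then
\begin{equation}\label{eq:rec}
W(k_0,\bk)=
\begin{cases}
0 & \text{if } k_0=0,\\[2pt]
(m+1)\,W(\bk) & \text{if } k_0=1,\\[2pt]
\sum_{i=1}^m W(\bk+r\be_i) & \text{if } k_0=r+1\ge2,
\end{cases}
\end{equation}
where $\be_i$ is the $i$-th unit vector. When \eqref{eq:rec} is summed over all compositions, the second line multiplies the previous total by $m+1$ and the third multiplies it by $m$. This accounts for the double factorial.

Theorem \ref{thm:2} goes back to a conjecture of Monin and Rana \cite{MR}. The proof in \cite{CGM} starts from a different recursion, the one defining the asymmetric multinomial coefficients $\multichoose{m}{\bk}$. It is derived by converting $\omega$ classes into $\psi$ classes, applying the string equation at a point that depends on $\bk$, relabeling the points separately in each term, and converting back. The total is then found through an insertion algorithm on parking functions. Gillespie, Griffin and Levinson \cite{GGL1} gave a second proof of Theorem \ref{thm:2}. They take the recursion of \cite{CGM} as input and show that it is also satisfied by trivalent trees, sorted by the outcome of a \emph{lazy tournament}. Another family of trees counting the multidegrees arises by degeneration in \cite{GGL2}, and Reimer-Berg \cite{RB} matched it with the tournament trees. A recursion for more general multidegrees, by restriction to boundary divisors, appears in \cite{BELL}.

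The proof below always forgets the last marked point, and it needs no string equation, insertion algorithm or trees. Theorem \ref{thm:2} is obtained without any combinatorial model. The geometric input is the comparison formula for $\kappa$ classes of Arbarello and Cornalba \cite[(1.10)]{AC96}, who iterated it to push forward monomials in $\psi$ classes; we include its short proof. The two outer equalities in Theorem \ref{thm:1} are handled as in \cite{CGM}: the first is the projection formula, and the last uses their bijection, which we verify more briefly. To our knowledge, the use of \eqref{eq:rec} for this problem and its proof for parking functions are new.

Section \ref{sec:bg} fixes the geometric and combinatorial notation, and Section \ref{sec:emb} recalls the embedding. In Section \ref{sec:om} we prove \eqref{eq:rec} for $\omega$ classes. In Section \ref{sec:pf} we prove it for parking functions and finish both theorems. A reader interested only in Theorem \ref{thm:2} can pass directly from Section \ref{sec:om} to Section \ref{sec:sum}.

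\section{Background}\label{sec:bg}

\subsection{Geometry}

We work over $\mathbb{C}$ and use \cite{Ful} as a reference for intersection theory.

\subsubsection{Multidegrees}

Let $Z$ be a closed subvariety of $\bP^{b_1}\times\cdots\times\bP^{b_m}$, and let $H_i$ be the hyperplane class of the $i$-th factor. The \defn{multidegrees} of $Z$ are the numbers
$$\deg_\bk(Z)=\int [Z]\cdot H_1^{k_1}\cdots H_m^{k_m},\qquad k_1+\cdots+k_m=\dim Z.$$
By a theorem of van der Waerden \cite{vdW}, the affine cone $C\subseteq\bA^{b_1+1}\times\cdots\times\bA^{b_m+1}$ over any such $Z$ satisfies
\begin{equation}\label{eq:vdw}
\deg(\bP(C))=\sum_\bk\deg_\bk(Z).
\end{equation}

\subsubsection{Tautological classes on $\Mbar_{0,n}$}

The space $\Mbar_{0,n}$ is a smooth projective variety of dimension $n-3$. The morphism $\pi_{n+1}:\Mbar_{0,n+1}\to\Mbar_{0,n}$ that forgets the last point is the universal curve \cite{Kn}; in particular it is flat and proper, with generic fiber $\bP^1$. The image of its $i$-th section is the divisor $\delta_{\{i,n+1\}}$ of curves having a component whose only special points are $p_i$, $p_{n+1}$ and a node.

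Let $\psi_i$ be the first Chern class of the cotangent line at $p_i$. It has degree one on $\Mbar_{0,4}\cong\bP^1$. On $\Mbar_{0,n+1}$ we have the standard relations
\begin{equation}\label{eq:psi}
\psi_i=\pi_{n+1}^*\psi_i+\delta_{\{i,n+1\}},\qquad \psi_i\cdot\delta_{\{i,n+1\}}=0\qquad(i\le n).
\end{equation}
The first is \cite[Lemma 3.1]{AC98}, and the second holds because a rational component with three special points is rigid. For $r\ge0$, the \defn{kappa class} $\kappa_r$ on $\Mbar_{0,n}$ is $(\pi_{n+1})_*(\psi_{n+1}^{r+1})$.

\subsection{Combinatorics}

\subsubsection{Asymmetric multinomial coefficients}

Write $[m]=\{1,\ldots,m\}$. Let $\Comp(m,j)$ be the set of \defn{weak compositions} of $m$ of length $j$, that is, of $j$-tuples of nonnegative integers with sum $m$. The tuple $\bk$ read backwards is $\rev(\bk)$.

\begin{defi}[\cite{CGM}]\label{def:asym}
Let $\bk\in\Comp(m,m)$. Let $i_\bk$ be the position of its first zero, or $m+1$ if it has none. For $j<i_\bk$, subtract $1$ from $k_j$ and then delete the first zero to obtain $\widetilde\bk_j\in\Comp(m-1,m-1)$. The \defn{asymmetric multinomial coefficient} $\multichoose{m}{\bk}$ equals $1$ for $m\le1$, and otherwise
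$$\multichoose{m}{\bk}=\sum_{j<i_\bk}\multichoose{m-1}{\widetilde\bk_j}.$$
\end{defi}

\subsubsection{Parking functions}

A \defn{filling} distributes a finite set of positive integers, its \defn{labels}, among columns numbered $1,2,3,\ldots$ from left to right. Each column is written in increasing order from bottom to top. The \defn{shape} of a filling is its sequence of column heights; when a tuple is used as a shape, it is padded with zeros. A filling has \defn{size} $m$ if its set of labels is $[m]$. It is then a \defn{parking function} if, for each $j\le m$, the first $j$ columns hold at least $j$ labels.

\begin{defi}[\cite{CGM}]
The \defn{dominance index} $d_P(b)$ of a label $b$ in a filling $P$ counts the columns, empty or not, that lie to the left of $b$ and have no label exceeding $b$. The \defn{restriction at $b$} is the inequality $d_P(b)<b$, and $P$ is \defn{column-restricted} if this holds at every label. The column-restricted parking functions of size $m$ and shape $\bk$ form the set $\CPF(m,\bk)$.
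\end{defi}

\section{The embedding of $\Mbar_{0,n}$ and its multidegrees}\label{sec:emb}

For $n\ge4$, the class $\psi_n$ is the pullback of the hyperplane class under Kapranov's morphism $|\psi_n|:\Mbar_{0,n}\to\bP^{n-3}$ \cite{Kap}. Keel and Tevelev \cite[Corollary 2.7]{KT} showed that $(\pi_n,|\psi_n|)$ is a closed embedding of $\Mbar_{0,n}$ in $\Mbar_{0,n-1}\times\bP^{n-3}$. Let $f_i:\Mbar_{0,n}\to\Mbar_{0,i}$ keep only the first $i$ points. Iterating gives the closed embedding
$$\phi_n=(|\psi_4|\circ f_4,\ \ldots,\ |\psi_n|\circ f_n):\Mbar_{0,n}\to\bP^1\times\cdots\times\bP^{n-3}.$$
For $n=3$, both source and target are a point.

\begin{defi}
For $3\le i\le n$, the \defn{omega class} $\omega_i$ on $\Mbar_{0,n}$ is $f_i^*\psi_i$.
\end{defi}

Thus $\omega_3=0$, $\omega_n=\psi_n$, and $\omega_i=\pi_n^*\omega_i$ for $i<n$.

\begin{prop}\label{prop:deg}
For $\bk\in\Comp(n-3,n-3)$,
$$\deg_\bk(\phi_n(\Mbar_{0,n}))=\int_{\Mbar_{0,n}}\prod_{i=1}^{n-3}\omega_{i+3}^{k_i}=W(\rev(\bk)).$$
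\end{prop}

\begin{proof}
By construction $\phi_n^*H_i=\omega_{i+3}$, so the first equality is the projection formula. The second is the definition of $W$.
\end{proof}

\section{Intersections of $\omega$ classes and $\kappa$ classes}\label{sec:om}

In this section we prove \eqref{eq:rec}. It reflects the fact that the $\kappa$ classes are the power sums of the $\omega$ classes, which is the iterated form of \cite[(1.10)]{AC96}.

\begin{lemma}\label{lem:kappa}
On $\Mbar_{0,n}$ we have $\kappa_r=\omega_3^r+\omega_4^r+\cdots+\omega_n^r$ for all $r\ge0$, where $\omega_3^0=1$.
\end{lemma}

\begin{proof}
For $n=3$ this says that $\psi_4$ has degree one on $\bP^1$. By induction, it suffices to show that $\kappa_r=\pi_n^*\kappa_r+\psi_n^r$ for $n\ge4$.

Write $\pi=\pi_{n+1}$ and $\delta=\delta_{\{n,n+1\}}$. Let $\rho:\Mbar_{0,n+1}\to\Mbar_{0,n}$ be the other forgetful map, which drops $p_n$ and keeps $p_{n+1}$ as the last point. By \eqref{eq:psi} with these two points exchanged, $\psi_{n+1}=\rho^*\psi_n+\delta$ and $\psi_{n+1}\delta=0$. Hence
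$$\psi_{n+1}^{r+1}=\psi_{n+1}\cdot\rho^*\psi_n^r=\rho^*\psi_n^{r+1}+\delta\cdot\rho^*\psi_n^r.$$
Apply $\pi_*$. The map $(\pi,\rho)$ is birational onto the variety $\Mbar_{0,n}\times_{\Mbar_{0,n-1}}\Mbar_{0,n}$. So the first term gives $\pi_n^*(\pi_n)_*\psi_n^{r+1}=\pi_n^*\kappa_r$, by the projection formula and flat base change \cite[Propositions 2.5 and 1.7]{Ful}. The second term gives $\psi_n^r$, because $\delta$ is the image of a common section of $\pi$ and $\rho$.
\end{proof}

\begin{prop}\label{prop:rec}
The numbers $W(\bk)$ satisfy \eqref{eq:rec}.
\end{prop}

\begin{proof}
Let $n=m+3$ and $\alpha=\omega_n^{k_1}\cdots\omega_4^{k_m}$ on $\Mbar_{0,n}$, so that $W(k_0,\bk)=\int\psi_{n+1}^{k_0}\cdot\pi_{n+1}^*\alpha$. If $k_0=0$, then $\alpha$ has degree $m+1>\dim\Mbar_{0,n}$ and vanishes. If $k_0=r+1$, the projection formula and Lemma \ref{lem:kappa} give
$$W(r+1,\bk)=\int_{\Mbar_{0,n}}\kappa_r\,\alpha=\sum_{i=1}^{m+1}\int_{\Mbar_{0,n}}\omega_{n+1-i}^r\,\alpha .$$
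For $r=0$ every term is $W(\bk)$. For $r\ge1$ the $i$-th term is $W(\bk+r\be_i)$ if $i\le m$, and the last term vanishes since $\omega_3=0$.
\end{proof}

\begin{example}
The recursion gives $W(1,1)=2$, $W(2,0)=1$ and $W(0,2)=0$. The nonzero values for $m=3$ are then
\begin{gather*}
W(1,1,1)=3\cdot2,\qquad W(1,2,0)=3\cdot1,\\
W(2,1,0)=1+2,\qquad W(2,0,1)=2+0,\qquad W(3,0,0)=1+0,
\end{gather*}
with sum $15=5!!$.
\end{example}

\section{Parking functions and the two recursions}\label{sec:pf}

We now show that column-restricted parking functions also satisfy \eqref{eq:rec}. The first lemma spares us from ever checking the parking condition.

\begin{lemma}\label{lem:park}
Every column-restricted filling $P$ of size $m$ is a parking function.
\end{lemma}

\begin{proof}
Suppose that the first $j\le m$ columns hold only $u<j$ labels, and let $b$ be the least label outside them. These columns contain $1,\ldots,b-1$, so they contain just $u-b+1$ labels exceeding $b$. Then $d_P(b)\ge j-(u-b+1)\ge b$, a contradiction.
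\end{proof}

\begin{lemma}\label{lem:nest}
In any filling, let $E_b$ consist of the first $b$ of those columns that have no label $\ge b$. Then $E_1\subset E_2\subset E_3\subset\cdots$.
\end{lemma}

\begin{proof}
On passing from $b$ to $b+1$, every eligible column stays eligible, and only the column containing $b$ can be added to the list.
\end{proof}

\begin{thm}\label{thm:cpf}
The numbers $|\CPF(m,\bk)|$ satisfy \eqref{eq:rec}. Hence $|\CPF(m,\bk)|=W(\bk)$ for every $\bk\in\Comp(m,m)$.
\end{thm}

\begin{proof}
The second claim follows from the first and Proposition \ref{prop:rec}, as both sides equal $1$ for $m=0$. The case $k_0=0$ of \eqref{eq:rec} holds because a parking function of positive size has a nonempty first column. The other two cases amount to
\begin{equation}\label{eq:cpf}
|\CPF(m+1,(r+1,\bk))|=\sum_{i=1}^{m+1}|\CPF(m,\bk+r\be_i)|
\end{equation}
for $r\ge0$ and $\bk\in\Comp(m-r,m)$. Indeed, the last term is zero for $r\ge1$, since a parking function of size $m$ has no label in column $m+1$.

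Let $Q$ be any filling of shape $\bk$ with labels in $[m]$, and let $S\subseteq[m]$ be the set of the $r$ unused labels. Put $s=\min(S\cup\{m+1\})$ and $t=\max(S\cup\{0\})$. We complete $Q$ in two ways.
\begin{itemize}
\item For $a\in[s]$, form $Q^a$ by placing $S$ in a new first column, adding $1$ to all labels $\ge a$, and placing $a$ at the bottom of the new column.
\item For a column $i\le m+1$ with no label $\ge s$, form $Q_i$ by placing $S$ on top of column $i$.
\end{itemize}
Each filling of size $m+1$ and shape $(r+1,\bk)$ is $Q^a$ for exactly one pair $(Q,a)$. For fixed $i$, each filling of size $m$ and shape $\bk+r\be_i$ is $Q_i$ for exactly one $Q$, found by removing the top $r$ labels of column $i$. By Lemma \ref{lem:park}, it therefore suffices to fix $Q$ and show that equally many of the $Q^a$ and of the $Q_i$ are column-restricted. The sets $E_b$ below refer to $Q$.

Let $b$ be a label of $Q$. In $Q^a$, the label rises by one if $b\ge a$, and its dominance index rises by one if moreover $b>t$. In $Q_i$, its dominance index drops by one if $b<t$ and column $i$ is counted by $d_Q(b)$. Nothing else changes. This leaves three cases.
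\begin{enumerate}
\item If $d_Q(b)<b$, the restriction at this label holds in every completion.
\item If $d_Q(b)>b$, or $d_Q(b)=b>t$, it fails in every completion. Both counts are then zero, so we may assume that this case does not occur.
\item If $d_Q(b)=b<t$, call $b$ \emph{tight}. The columns counted by $d_Q(b)$ are then exactly those of $E_b$. So the restriction holds in $Q^a$ if and only if $a\in[b]$, and in $Q_i$ if and only if $i\in E_b$.
\end{enumerate}
It remains to consider the added labels. In $Q^a$ they lie in the first column and impose no condition. In $Q_i$, the restriction at $b\in S$ says that fewer than $b$ columns to the left of column $i$ have no label $\ge b$, which again means $i\in E_b$.

Let $c$ be the minimum of $s$ and the tight labels. By Lemma \ref{lem:nest} we have $E_c\subseteq E_s\subseteq E_{m+1}=[m+1]$, so $Q_i$ is defined for every $i\in E_c$. By the same lemma, the column-restricted completions are the $Q^a$ with $a\in[c]$ and the $Q_i$ with $i\in E_c$. There are $c$ of each kind.
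\end{proof}

\begin{example}
We separate columns by bars and mark an empty column by a dot. Take $m=5$ and $Q=4\,|\,1\,|\cdot|\,2$, so that $S=\{3,5\}$. The label $2$ is tight, $c=2$, and $E_2=\{2,3\}$. The column-restricted completions are
\begin{align*}
Q^1&=146\,|\,5\,|\,2\,|\cdot|\,3, & Q_2&=4\,|\,135\,|\cdot|\,2,\\
Q^2&=246\,|\,5\,|\,1\,|\cdot|\,3, & Q_3&=4\,|\,1\,|\,35\,|\,2.
\end{align*}
\end{example}

Removing the first column gave \eqref{eq:rec}. Removing the first label, as in \cite[Section 5]{CGM}, gives the recursion of Definition \ref{def:asym}.

\begin{prop}\label{prop:asym}
For $\bk\in\Comp(m,m)$ we have $|\CPF(m,\bk)|=\multichoose{m}{\bk}$.
\end{prop}

\begin{proof}
Both sides equal $1$ for $m\le1$. Let $P$ be a filling of size $m\ge2$ and shape $\bk$. The restriction at $1$ says that $1$ lies in a column $j<i_\bk$; fix such a $j$. Erase the label $1$, delete the first column $z$ that is now empty, and lower all labels by one. Since $z$ depends only on $\bk$ and $j$, this is a bijection $P\mapsto P'$ onto the fillings of size $m-1$ and shape $\widetilde\bk_j$.

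If a label $b\ge2$ lies to the right of $z$, then $d_{P'}(b-1)=d_P(b)-1$. If it lies to the left, each column counted by $d_P(b)$ contains one of $2,\ldots,b-1$, so $d_{P'}(b-1)=d_P(b)\le b-2$. In both cases the restriction holds at $b$ in $P$ if and only if it holds at $b-1$ in $P'$. Summing over $j$, we conclude by Lemma \ref{lem:park} and induction.
\end{proof}

Proposition \ref{prop:deg}, Theorem \ref{thm:cpf} and Proposition \ref{prop:asym} together prove Theorem \ref{thm:1}.

\subsection{Summing to the double factorial}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $T_m$ be the sum of $W$ over $\Comp(m,m)$, so that $T_0=1$. We compute $T_{m+1}$ from \eqref{eq:rec}. The compositions with $k_0=1$ contribute $(m+1)T_m$. Those with $k_0\ge2$ contribute the sum of $W(\bk+r\be_i)$ over all $r\ge1$, $i\in[m]$ and $\bk\in\Comp(m-r,m)$. A given $(\ell_1,\ldots,\ell_m)\in\Comp(m,m)$ occurs as $\bk+r\be_i$ once for each pair $(i,r)$ with $1\le r\le\ell_i$, and there are $\ell_1+\cdots+\ell_m=m$ such pairs. Therefore
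$$T_{m+1}=(m+1)T_m+mT_m=(2m+1)T_m,$$
and $T_m=(2m-1)!!$. Now take $m=n-3$ and apply Proposition \ref{prop:deg} and \eqref{eq:vdw}.
\end{proof}

\begin{remark}
The computation of $T_m$ uses only \eqref{eq:rec}. Combined with the first claim of Theorem \ref{thm:cpf}, it also gives a purely combinatorial proof of the result of \cite{CGM} that there are $(2m-1)!!$ column-restricted parking functions of size $m$.
\end{remark}

\end{document}
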